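\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{A M\"obius Characterization of Rank One Boundaries\\ by their Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the boundaries at infinity of all rank one symmetric spaces
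of noncompact type by two properties of their circles. A compact Ptolemy
space which contains a circle is M\"obius equivalent to such a boundary if and
only if tangent circles exist and perpendicularity is symmetric. The
hypotheses involve no automorphisms and no condition on dimension or
regularity. One argument covers the real, complex, quaternionic and octonionic
cases.
\end{abstract}

\section{Introduction}

The main result of this paper, Theorem \ref{main}, recognizes the boundaries
of the real, complex, quaternionic and octonionic hyperbolic spaces from the
behaviour of their circles. The notion of circle used here comes from
Ptolemy's theorem on cyclic quadrilaterals.

A metric space $X$, in which one point may be infinitely remote, is a
{\em Ptolemy space} if all quadruples satisfy
\begin{equation}\label{eq:pt}
|xz|\,|yw|\le |xy|\,|zw|+|xw|\,|yz|.
\end{equation}
A {\em circle} is a subset homeomorphic to $S^1$ on which (\ref{eq:pt}) is an
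equality for all cyclically ordered $x,y,z,w$. Any point $\om\in X$ can be made
infinitely remote without changing cross ratios. This gives a metric space
$X_\om=X\sm\{\om\}$, well defined up to scale. The circles through $\om$ become
the {\em lines} of $X_\om$, that is, the isometric maps $\R\to X_\om$.

In the classical M\"obius plane one can draw, through any given point, a circle
which touches a given circle at a given point $\om$. When $\om$ is remote, this
is the existence of parallels. It is the first of our two properties. The
second one concerns feet of perpendiculars.

\begin{definition}
Two lines $\ell,m$ in $X_\om$ are {\em parallel} if $|\ell(t)m(t)|=o(|t|)$ as
$t\to\pm\infty$. The corresponding oriented circles are then {\em tangent at
$\om$}. For distinct $x,y\in X_\om$ we call $x$ a {\em foot} of $y$ if, on every
line through $x$, the point $x$ is nearest to $y$. We consider the following
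properties of $X$.
\begin{itemize}
\item[(T)] {\em Tangent circles exist:} for every $\om\in X$, every line $\ell$
in $X_\om$ and every $x\in X_\om$, some line through $x$ is parallel to $\ell$.
\item[(P)] {\em Perpendicularity is symmetric:} for every $\om\in X$, if $x$ is
a foot of $y$ in $X_\om$, then $y$ is a foot of $x$.
\end{itemize}
\end{definition}

Uniqueness of the parallel is not required. By a {\em rank one boundary} we
mean the boundary at infinity of a rank one symmetric space of noncompact type,
with maximal sectional curvature $-1$, taken with its Bourdon metrics.

\begin{theorem}\label{main}
Let $X$ be a compact Ptolemy space which contains a circle. Then $X$ satisfies
{\rm (T)} and {\rm (P)} if and only if $X$ is M\"obius equivalent to a rank one
boundary.
\end{theorem}

Foertsch and Schroeder \cite{FS2} proved that a compact Ptolemy space in which
any three points lie on a circle is the boundary of a real hyperbolic space.
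In the other rank one boundaries only pairs of points always lie on circles,
and this weaker condition does not characterize them (Example \ref{ex}).

Two kinds of extension are known. The first assumes a large group. Buyalo and
Schroeder \cite{BS1} characterized all rank one boundaries by the existence of a
circle and of many M\"obius involutions; see \cite{Sm} for a variant in the real
case. Freeman and Le Donne \cite{FL} characterized their snowflakes by two-point
M\"obius homogeneity. The second kind assumes no automorphisms, and to our
knowledge it has been available only for complex hyperbolic spaces. Here Buyalo
and Schroeder \cite{BS2} use four axioms, which postulate a second family of
curves, the $\mathbb C$-circles, together with their metric. A characterization
of a different nature, of subsets of the real and complex boundaries by kernels,
is given in \cite{RS}.

Theorem \ref{main} is of the second kind and treats all four families at once.
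The $\mathbb C$-circles, their quaternionic and octonionic analogues, and all
automorphisms are produced by the proof. We do not know whether (P) follows
from (T). On the way to the main result we show that (T) alone yields a
first-order calculus modelled on a Euclidean space
(Theorem \ref{thm:T}).

The boundary of a $\CAT(-1)$ space is a Ptolemy space \cite{FS1}. Thus we obtain
a rigidity statement for such spaces.

\begin{corollary}\label{cor}
Let $Y$ be a proper, geodesically complete $\CAT(-1)$ space which contains a
hyperbolic plane of curvature $-1$. If $\partial_\infty Y$ satisfies {\rm (T)}
and {\rm (P)}, then $Y$ is isometric to a rank one symmetric space.
\end{corollary}

This may be compared with Hamenst\"adt's hyperbolic rank rigidity theorem
\cite{H}. Her hypothesis on geodesics is weaker than ours, but the space is
Riemannian and has a compact quotient.

Section \ref{sec:prelim} collects preliminaries and verifies (T) and (P) in the
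models. Section \ref{sec:T} studies property (T). In Section \ref{sec:fibres} we
add (P) and identify $X_\om$ with a group of Heisenberg type. In Section
\ref{sec:metric} we compute the metric and prove the main results.

\section{Metric M\"obius Geometry}\label{sec:prelim}

\subsection{Inversions and circles}

We refer to \cite[Section 2]{FS2} for extended metrics and M\"obius structures.
Once $\om$ is fixed, $|xy|$ denotes the distance in $X_\om$. For $x\in X_\om$ we
give $X_x$ the inverted metric
\begin{equation}\label{eq:inv}
|yz|_x=\frac{|yz|}{|xy|\,|xz|},\qquad |y\om|_x=\frac1{|xy|}.
\end{equation}
Inverting it at $\om$ gives back the metric of $X_\om$. If $X$ is compact, then
all these spaces are proper.

If $\ell$ is a line in $X_\om$ with $\ell(0)=x$, then
$$\ell^*(t)=\ell(1/t),\qquad \ell^*(0)=\om,$$
is a line in $X_x$. Every line of $X_x$ which passes through $\om$ at time $0$
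arises in this way.

If a circle through $y\in X_\om$ is parametrized as a line $c$ of $X_y$, then
$|c(t)c(t')|=|t-t'|\,|yc(t)|\,|yc(t')|$. So $c$ has the continuous speed
$|yc(t)|^2$ in $X_\om$. In particular, circles are locally rectifiable in
$X_\om$, and the ratio of chord to arc tends to $1$ for short arcs.

\subsection{Convexity and Busemann functions}

Applying (\ref{eq:pt}) to $y$ and three points of a line $\ell$ shows that
$t\mapsto|y\ell(t)|$ is convex. Hence the Busemann function
$$b_\ell(y)=\lim_{t\to\infty}\bigl(t-|y\ell(t)|\bigr)$$
is $1$-Lipschitz and concave along lines. With this sign, $b_\ell(\ell(t))=t$.
For the reversed line $\bar\ell(t)=\ell(-t)$ we have
$b_\ell+b_{\bar\ell}\le0$, with equality on $\ell$. The next fact is taken from
\cite{BS1}.

\begin{lemma}\label{lem:par}
If $\ell$ and $m$ are parallel, then $b_\ell-b_m$ is constant.
\end{lemma}

\begin{proof}
Fix $o,y\in X_\om$. Put $z=\ell(t)$, $z'=m(t)$, $\alpha=|yz|-|oz|$ and
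$\alpha'=|yz'|-|oz'|$. By (\ref{eq:pt}),
$$\bigl|\,\alpha\,|oz'|-\alpha'\,|oz|\,\bigr|
=\bigl|\,|yz|\,|oz'|-|yz'|\,|oz|\,\bigr|\le|oy|\,|zz'|=o(t).$$
Dividing by $t$ gives $\alpha-\alpha'\to0$.
\end{proof}

We shall also use the following elementary fact. If convex functions on an
interval converge pointwise, and they and their limit are differentiable at an
interior point, then the derivatives at that point converge.

\subsection{Groups of Heisenberg type}\label{sec:H}

Let $V\ne0$ and $\z$ be Euclidean vector spaces of finite dimension; $\z=0$ is
allowed. Let $Z\mapsto J_Z$ be a linear map from $\z$ to the skew endomorphisms
of $V$ with $J_Z^2=-|Z|^2$. Define $[a,b]\in\z$ by
$\langle[a,b],Z\rangle=\langle J_Za,b\rangle$. Then
\begin{equation}\label{eq:bracket}
[a,J_Za]=|a|^2Z.
\end{equation}
The set $N=V\times\z$ with the product
$$(a,Z)(b,Z')=(a+b,\,Z+Z'+\tfrac12[a,b])$$
is a {\em group of Heisenberg type} \cite{K}. Its {\em gauge} is
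$\|(a,Z)\|=(|a|^4+16|Z|^2)^{1/4}$, and $\|x^{-1}y\|$ is a metric \cite{C}. The
group satisfies the {\em $J^2$-condition} if $J_ZJ_{Z'}a\in J_\z a$ for all
$a\in V$ and all orthogonal $Z,Z'\in\z$.

We use the following description of the models, due to Cowling, Dooley,
Kor\'anyi and Ricci. For the identification of the M\"obius structure see also
\cite{PS}.

\begin{theorem}[\cite{CDKR1}, \cite{CDKR2}]\label{thm:CDKR}
Up to M\"obius equivalence, the rank one boundaries are exactly the spaces
$N\cup\{\infty\}$ with the metric $\|x^{-1}y\|$, where $N$ is a group of
Heisenberg type with the $J^2$-condition.
\end{theorem}

The {\em gradient} of a function $f$ on $N$ is the vector $\nabla f(x)\in V$ with
$\langle\nabla f(x),v\rangle=\frac d{dt}\big|_0f(x(tv,0))$. At $x=(a,Z)$ the
gradient of $\|x\|^4$ is $4(|a|^2a+4J_Za)$. Therefore, away from the identity,
\begin{equation}\label{eq:eikonal0}
\bigl|\nabla\|x\|^2\bigr|=2|a|.
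\end{equation}

\begin{proposition}\label{prop:models}
Rank one boundaries satisfy {\rm (T)} and {\rm (P)}.
\end{proposition}

\begin{proof}
The M\"obius group is transitive, so we may take $X_\om=N$. Let $x=(a,Z)$ and
$y=(b,Z')$ be different from the identity. Then $\|xy\|^2$ is the Euclidean norm
of
$$(|a|^2,4Z)+(|b|^2,4Z')+2(\langle a,b\rangle,[a,b])\in\R\oplus\z,$$
and the last summand has norm at most $2|a||b|$. So $\|xy\|=\|x\|+\|y\|$ holds
only if $Z=Z'=0$ and $b$ is a positive multiple of $a$. Hence the lines are the
curves $t\mapsto x(tv,0)$ with $|v|=1$.

Now let $x^{-1}y=(a,Z)$. The distance from $x(tv,0)$ to $y(tv,0)$ is
$\|(a,Z+t[a,v])\|=O(|t|^{1/2})$, which gives (T). By (\ref{eq:eikonal0}) and
convexity, $y$ is a foot of $x$ exactly when $a=0$. This condition is
symmetric.
\end{proof}

\section{Ptolemy spaces with tangent circles}\label{sec:T}

In this section $X$ is a compact Ptolemy space which contains a circle and
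satisfies (T). By (T) every point lies on a circle, so every $X_\om$ contains
a line. We construct a projection of $X_\om$ to a Euclidean space. In
\cite{BS1} such a projection is obtained from M\"obius automorphisms. Our
substitute is a duality between the projections at two different points.

\begin{theorem}\label{thm:T}
For every $\om\in X$ there are a Euclidean vector space $V$ of finite dimension
and a $1$-Lipschitz map $\pi=\pi_\om:X_\om\to V$ with the following properties.
\begin{itemize}
\item[(i)] For every line $\ell$, the curve $\pi\circ\ell$ has a constant unit
velocity $v_\ell$. Every unit vector is the velocity of a line through any
prescribed point.
\item[(ii)] There is a continuous map $G$ from the pairs of distinct points of
$X_\om$ to $V$ such that
$$\frac d{ds}\log|\ga(s)y|=\langle G(\ga(s),y),(\pi\circ\ga)'(s)\rangle.$$
If we put $G(x,\om)=0$, then $G(x,\cdot):X_x\to V$ agrees with $\pi_x$ up to an
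isometry of the targets.
\item[(iii)] There is a continuous map $R$ from the pairs of distinct points of
$X_\om$ to the orthogonal group of $V$ such that
$$\frac d{ds}G(x,\ga(s))=\frac{R(x,\ga(s))\,(\pi\circ\ga)'(s)}{|x\ga(s)|^2}.$$
\end{itemize}
Here $\ga$ is any arc of a circle in $X_\om$, parametrized by arclength, which
avoids $y$ in {\rm (ii)} and $x$ in {\rm (iii)}.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Tangent lines}

Let $x\in X_\om$. Property (T) in $X_x$ has two consequences. Every oriented
circle through $x$ is tangent at $x$ to a line of $X_\om$. Moreover, given a line
through $x$ and a point $y\neq x$, some circle through $y$ is tangent to that
line at $x$.

\begin{lemma}\label{lem:tangent}
Let the circle $\si$ be tangent to the line $\ell$ at $x=\ell(0)$. Parametrize
$\si$ by arclength in $X_\om$, with $\si(0)=x$. Then $|\si(s)\ell(s)|=o(|s|)$.
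\end{lemma}

\begin{proof}
Write $\si(s)=\si^*(t(s))$, where $\si^*$ is a line of $X_x$ parallel to
$\ell^*$. Since $|\om\si(s)|_x=1/|x\si(s)|$, we have $s\,t(s)\to1$ as $s\to0$.
Hence $|\si(s)\ell(s)|_x=o(1/|s|)$. Now multiply by
$|x\si(s)|\,|x\ell(s)|\le s^2$.
\end{proof}

So a locally Lipschitz map has the same derivative along $\si$ as along $\ell$.
In particular, it suffices to prove the formulas of Theorem \ref{thm:T} for
lines.

The next lemma contains the flatness and the duality formula of \cite{BS1}.

\begin{lemma}\label{lem:flat}
For every line $\ell$ we have $b_{\bar\ell}=-b_\ell$. Busemann functions are
affine along lines, with equal slopes along parallel lines. If $\ell(0)=x$ and
$y\in X_\om\sm\{x\}$, then $|y\ell(s)|$ is differentiable at $s=0$, and
\begin{equation}\label{eq:dual}
\frac d{ds}\Big|_0\log|y\ell(s)|=-b_{\ell^*}(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be parallel to $\ell$. By Lemma \ref{lem:par}, the functions
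$b_\ell+b_{\bar\ell}$ and $b_m+b_{\bar m}$ differ by a constant. Both have
maximum $0$, so they are equal and vanish on $m$. By (T) such lines $m$ cover
$X_\om$. Thus $b_\ell=-b_{\bar\ell}$ is both concave and convex along lines.
Since it is Lipschitz, its slopes along parallel lines agree.

For $t>0$ we have
$$t-|y\ell^*(\pm t)|_x=-\,t\,\frac{|y\ell(\pm1/t)|-|xy|}{|xy|}.$$
So the right and left derivatives of $\log|y\ell(s)|$ at $0$ are
$-b_{\ell^*}(y)$ and $b_{\overline{\ell^*}}(y)$. They agree by the first
assertion, applied in $X_x$.
\end{proof}

\subsection{The space of Busemann functions}

Let $E=E_\om$ be the vector space spanned by the Busemann functions of $X_\om$,
modulo constants. For $\la\in E$ let $\|\la\|$ be the supremum of the slopes of
$\la$ along all lines. Fix $o\in X_\om$. By (T) every slope occurs on a line with
$\ell(0)=o$. These lines form a compact set, so the supremum is attained.

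\begin{lemma}\label{lem:E}
If $\la\in E$ has slope $\|\la\|$ along $\ell$, then $\la=\|\la\|\,b_\ell$ in $E$.
Thus $\|\cdot\|$ is a norm whose unit sphere is the set of Busemann functions.
The dimension of $E$ is finite.
\end{lemma}

\begin{proof}
Let $y\notin\ell$, let $x=\ell(T)$ with $T$ large, and let $\kappa$ be the
derivative of $|y\ell(t)|$ at $T$. The function $|y\ell(t)|-t$ is convex and
decreases to a finite limit. Hence $T(1-\kappa)\to0$ as $T\to\infty$.

Take a circle through $y$ which is tangent to $\bar\ell$ at $x$, and
parametrize it as a line $c$ of $X_y$ with $c(0)=x$. The function
$$D(t)=|\om c(t)|_y=1/|yc(t)|$$
is convex, and $c$ has speed $D^{-2}$ in $X_\om$. By Lemma \ref{lem:tangent},
$D'(0)=\kappa$. So $D(t)\ge D(0)+\kappa t$ for $t\ge 0$. The arc $c([0,\infty))$
therefore joins $x$ to $y$ inside $X_\om$, and its length is
$$\int_0^\infty D^{-2}dt\le\frac1{\kappa D(0)}=\frac{|xy|}\kappa=|xy|+o(1).$$
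By Lemma \ref{lem:tangent} the derivative of $\la$ along this arc, with respect
to arclength, is at most $\|\la\|$ in absolute value. Normalizing
$\la(\ell(0))=0$, we get
$$\|\la\|\,T-\la(y)\le\|\la\|\,|y\ell(T)|+o(1).$$
Thus $\la\ge\|\la\|\,b_\ell$. The same argument for $-\la$ and $\bar\ell$ gives
the opposite inequality.

Finally, $\|\la\|$ is at most the supremum of $|\la-\la(o)|$ on the closed unit
ball around $o$. Busemann functions are $1$-Lipschitz, so the unit sphere of $E$
is totally bounded by the Arzel\`a--Ascoli theorem.
\end{proof}

Let $V=V_\om$ be the dual normed space $E^*$, and put
$\pi(x)(\la)=\la(x)-\la(o)$. Then $\pi:X_\om\to V$ is $1$-Lipschitz. For a line
$\ell$, the velocity $v_\ell$ of $\pi\circ\ell$ assigns to $\la$ its slope along
$\ell$. It is a unit vector, and parallel lines have the same velocity. The level
sets of $\pi$ are called the {\em fibres} of $X_\om$.

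\begin{lemma}\label{lem:I}
For $x\in X_\om$ there is a surjective linear isometry $I_x:E_x\to V$ with
$I_x(b_{\ell^*})=v_\ell$ for all lines $\ell$ with $\ell(0)=x$.
\end{lemma}

\begin{proof}
Let $\ell,m$ be lines with $\ell(0)=m(0)=x$. We claim that
\begin{equation}\label{eq:recip}
v_\ell(b_m)=v_{m^*}(b_{\ell^*}).
\end{equation}
Call the right side $B$. Since $b_{\ell^*}(\om)=0$, we have
$b_{\ell^*}(m(t))=B/t$. So by (\ref{eq:dual}), for every $t>0$, the convex
function $s\mapsto|m(t)\ell(s)|-t$ has derivative $-B$ at $0$. As $t\to\infty$
these functions converge to $-s\,v_\ell(b_m)$. This proves (\ref{eq:recip}).

By Lemma \ref{lem:E} and (T), every unit vector of $E$ has the form $b_m$, and
every unit vector of $E_x$ has the form $b_{\ell^*}$. For
$\beta=c\,b_{\ell^*}$ put $I_x\beta=c\,v_\ell$. By (\ref{eq:recip}) we have
$(I_x\beta)(b_m)=v_{m^*}(\beta)$, so $I_x$ is well defined and linear. It maps
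unit vectors to unit vectors. Hence $\dim E_x\le\dim E$, and exchanging $x$ and
$\om$ gives equality.
\end{proof}

So every unit vector of $V$ is a velocity. By (T) it is the velocity of a line
through any point. In particular $\pi$ is onto.

\subsection{Proof of Theorem \ref{thm:T}}

{\em The maps $G$ and $R$.} Normalize $\pi_x:X_x\to V_x=E_x^*$ by $\pi_x(\om)=0$,
and define $G(x,y)\in V^*$ by
$$G(x,y)(v)=-\pi_x(y)(I_x^{-1}v).$$
Then $G(x,\cdot)$ is $\pi_x$ followed by a linear isometry $V_x\to V^*$. By
(\ref{eq:dual}), $G(x,y)(v_\ell)$ is the derivative of $\log|\ell(s)y|$ at $x$.

Let $m$ be a line of $X_\om$ with $m(0)=y\ne x$. It is a circle in $X_x$, with
speed $|xy|^{-2}$ at $y$. Let $n$ be a line of $X_x$ tangent to it at $y$. In
$X_y$ the circles $m$ and $n$ are parallel lines, so they have the same Busemann
function. Lemma \ref{lem:I} at the point $y$, applied once in $X_\om$ and once in
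$X_x$, now shows that $v_m\mapsto v_n$ extends to a linear isometry $V\to V_x$.
(The two inverted metrics on $X_y$ differ by a constant factor, and
multiplication by this factor identifies the two versions of $E_y$
isometrically.) Since $(\pi_x\circ m)'(0)=v_n/|xy|^2$, we obtain a linear
isometry $R(x,y):V\to V^*$ with
$$\frac d{dt}\Big|_0G(x,m(t))=\frac{R(x,y)\,v_m}{|xy|^2}.$$

{\em The norm is Euclidean.} Let $v=v_\ell$ be a unit vector. For $t>0$ we have
$G(\ell(0),\ell(t))(v)=-1/t$. So the isometry $M_v=R(\ell(0),\ell(1))$ satisfies
\begin{equation}\label{eq:Mv}
(M_vv)(v)=1.
\end{equation}

Let $g_1$ and $g_2$ be the quadratic forms of the largest ellipsoid inside the
unit ball of $V$ and of the smallest ellipsoid around it. The corresponding
forms for $V^*$ are the dual forms $g_2^*$ and $g_1^*$. So every linear isometry
$M:V\to V^*$ pulls $g_2^*$ back to $g_1$ and $g_1^*$ back to $g_2$. Let $g$ be the
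geometric mean of $g_1$ and $g_2$, formed coefficientwise in a basis in which
both are diagonal. This mean is independent of the basis, is symmetric in
$g_1,g_2$, and commutes with dualizing. Hence $M$ pulls $g^*$ back to $g$.

By (\ref{eq:Mv}) and the Cauchy--Schwarz inequality, $g(v)\ge1$ for all unit
vectors $v$. Thus $g\ge\|\cdot\|^2$ on $V$, and dually $g^*\le\|\cdot\|^2$ on
$V^*$. It follows that
$$g(v)=g^*(Mv)\le\|Mv\|^2=\|v\|^2.$$
So $\|\cdot\|^2=g$. From now on we identify $V^*$ with $V$.

{\em Continuity of $G$.} Let $(x_j,y_j)\to(x,y)$ with $x\neq y$, and let $v$ be a
unit vector. Lines $\ell_j$ with $\ell_j(0)=x_j$ and velocity $v$ subconverge to
a line with velocity $v$. The convex functions $|\ell_j(s)y_j|$ then converge,
and so do their derivatives at $0$. Hence
$\langle G(x_j,y_j),v\rangle\to\langle G(x,y),v\rangle$.

{\em Continuity of $R$.} With the same data, choose lines $c_j$ of $X_{x_j}$
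with
$$c_j(0)=y_j,\qquad G(x_j,c_j(t))=G(x_j,y_j)+tv.$$
For $t$ in a bounded interval, $|\om c_j(t)|_{x_j}$ is bounded. So for large $j$
the points $c_j(t)$ lie in a compact subset of $X\sm\{x\}$. On such a set the
ratio of the metrics of $X_{x_j}$ and $X_x$ tends to $1$ uniformly. Thus the
$c_j$ subconverge to a line $c$ of $X_x$, and $G(x,c(t))=G(x,y)+tv$. The vectors
$w_j=(\pi\circ c_j)'(0)$ and $w=(\pi\circ c)'(0)$ are
$$w_j=|x_jy_j|^2R(x_j,y_j)^{-1}v,\qquad w=|xy|^2R(x,y)^{-1}v.$$
For $z\in X_\om\sm\{x,y\}$ the convex functions $|zc_j(t)|_{x_j}$ converge to
$|zc(t)|_x$. Taking logarithmic derivatives at $0$ gives
$$\langle G(y_j,z)-G(y_j,x_j),w_j\rangle\to\langle G(y,z)-G(y,x),w\rangle.$$
The vectors $G(y,z)-G(y,x)$ span $V$, since $G(y,\cdot)$ is onto. The $w_j$ are
bounded, so $w_j\to w$. This proves the theorem. \qed

\medskip

We note that the velocity $(\pi\circ\ga)'$ of a circle is continuous. Indeed, if
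$x\in X_\om$ lies on the circle, then $G(x,\ga(s))$ moves along a straight line.
So away from $x$ we have $(\pi\circ\ga)'(s)=R(x,\ga(s))^{-1}v$ with a fixed unit
vector $v$.

\section{Classification of the fibres and their holonomy}\label{sec:fibres}

From now on $X$ also satisfies (P). The idea is that $G(x,y)$ now vanishes for
all pairs in a common fibre. At such pairs its known derivative in $y$
determines its derivative in $x$. This second-order information suffices to
compute the fibres.

\subsection{Transport along lines}

By convexity, $x$ is a foot of $y$ in $X_\om$ if and only if $G(x,y)=0$. By
Theorem \ref{thm:T}(ii) this means that $y$ and $\om$ lie in one fibre of $X_x$.
This relation between three distinct points is symmetric in $y$ and $\om$.
Property (P) says that it is symmetric in $x$ and $y$. So it is invariant under
all permutations, and for distinct $x,y\in X_\om$,
\begin{equation}\label{eq:sym}
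G(x,y)=0\iff\pi(x)=\pi(y).
\end{equation}
It also follows that, if $F$ is a fibre of $X_\om$ and $C=F\cup\{\om\}$, then
\begin{equation}\label{eq:chain}
C\sm\{z\}\ \text{ is a fibre of }X_z\text{ for every }z\in C.
\end{equation}

\begin{lemma}\label{lem:flow}
If two lines satisfy $\pi\circ\ell=\pi\circ m$, then $|\ell(t)m(t)|$ is constant.
\end{lemma}

\begin{proof}
Where it is positive, the function $|\ell(s)m(t)|$ has continuous partial
derivatives. By (\ref{eq:sym}) they vanish for $s=t$.
\end{proof}

In particular a line is determined by one point and its velocity. For
$a\in V\sm\{0\}$ let $x\cdot a=\ell(|a|)$, where $\ell(0)=x$ and $v_\ell=a/|a|$.
Put $x\cdot0=x$. The map $x\mapsto x\cdot a$ sends the fibre over $p$
isometrically onto the fibre over $p+a$, and moves every point by $|a|$.

\subsection{Complex structures}

Let $x\ne y$ lie in one fibre, and write $J(x,y)=R(x,y)$. For $x'$ near $x$ put
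$a=\pi(x')-\pi(x)$. Then $G(x',y\cdot a)=0$. Integrating the formula of Theorem
\ref{thm:T}(iii) from $y$ to $y\cdot a$ gives
\begin{equation}\label{eq:exp}
G(x',y)=-\frac{J(x,y)\,a}{|xy|^2}+o(|a|)\qquad\text{as }x'\to x.
\end{equation}
Let $\ga:[0,r]\to X_\om$ be a unit speed curve starting at $x$, made of finitely
many arcs of circles, and let $p=\pi\circ\ga-\pi(x)$. By (\ref{eq:exp}),
\begin{equation}\label{eq:area}
|\ga(r)y|^2=|xy|^2-2\int_0^r\langle J(x,y)\,p(s),p'(s)\rangle\,ds+o(r^2).
\end{equation}
Since $R$ is continuous, the error terms are uniform on compact sets of such
pairs $(x,y)$.

\begin{lemma}\label{lem:skew}
The orthogonal map $J(x,y)$ is skew. Hence $J(x,y)^2=-1$.
\end{lemma}

\begin{proof}
If $\ga$ is an arc of a circle with initial velocity $v$, then (\ref{eq:area})
reads
$$|\ga(r)y|^2=|xy|^2-r^2\langle J(x,y)v,v\rangle+o(r^2).$$
First let $\ga$ be the line with velocity $v$. The distance from $y$ is convex
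along it and has derivative $0$ at $x$. So $\langle J(x,y)v,v\rangle\le0$. Next
let $\ga$ be a circle through $y$ tangent to this line at $x$. Now the reciprocal
of the distance from $y$ is convex in the parameter of $X_y$, since it is the
distance from $\om$ in $X_y$. Its derivative at $x$ is $0$ as well. So
$\langle J(x,y)v,v\rangle\ge0$.
\end{proof}

For $a,b\in V$ the point $h_{a,b}(x)=((x\cdot a)\cdot b)\cdot(-a-b)$ lies in the
fibre of $x$. With $r=|a|+|b|$, formula (\ref{eq:area}) gives
\begin{equation}\label{eq:triangle}
|h_{a,b}(x)\,y|^2=|xy|^2-2\langle J(x,y)a,b\rangle+o(r^2).
\end{equation}

\begin{proposition}\label{prop:fibre}
Every fibre $F$, with the distance $\frac14|xy|^2$, is isometric to a Euclidean
space of finite dimension.
\end{proposition}

\begin{proof}
Fix $x\in F$, and put $W_y=J(x,y)/|xy|^2$ for $y\in F\sm\{x\}$. Let
$y,z\in F\sm\{x\}$ be distinct, let $v$ be a unit vector, and let
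$x'=x\cdot tv$ with $t>0$ small. We compute in two ways the largest derivative of
$\log|\cdot\,y|_z$ at $x'$ along circles with unit speed in $X_z$.

By (\ref{eq:inv}) it equals $|x'z|^2\,|G(x',y)-G(x',z)|$. By (\ref{eq:exp}) this is
$$t\,|xz|^2\,|(W_y-W_z)v|+o(t).$$
On the other hand, $x$ and $y$ lie in one fibre of $X_z$ by (\ref{eq:chain}).
Since $|\pi_z(x')-\pi_z(x)|=t/|xz|^2+o(t)$, formula (\ref{eq:exp}) in $X_z$ gives
the value $t/(|xz|^2\,|xy|_z^2)+o(t)$. Thus
\begin{equation}\label{eq:W}
|(W_y-W_z)v|=\frac{|yz|^2}{|xy|^2\,|xz|^2}.
\end{equation}

Hence $\langle J(x,y)v,J(x,z)v\rangle$ does not depend on the unit vector $v$.
Let $\fj_x$ be the linear span of the maps $J(x,y)$, $y\in F\sm\{x\}$. Then
$\langle A,B\rangle=\langle Av,Bv\rangle$ is an inner product on $\fj_x$ which is
independent of $v$. Define $\Phi_x:F\to\fj_x$ by
$$\Phi_x(y)=\tfrac14|xy|^2J(x,y),\qquad\Phi_x(x)=0.$$
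The maps $J(x,y)$ have norm $1$, so (\ref{eq:W}) gives
$$|\Phi_x(y)-\Phi_x(z)|=\tfrac14|xy|^2|xz|^2\,|W_y-W_z|=\tfrac14|yz|^2.$$
We may therefore regard $F$ as a closed subset of a Euclidean space $\mathbb A$
which it spans affinely. For every $x\in F$, the map $\Phi_x$ extends to an
isometry $\mathbb A\to\fj_x$.

It remains to show $F=\mathbb A$. Let $A\in\fj_x$ and
$\zeta_t=\Phi_x(h_{tv,tAv}(x))$. Then $|\zeta_t|=O(t^2)$. For $y\in F\sm\{x\}$ we
have
$$|\Phi_x(y)-\zeta_t|=|\Phi_x(y)|-\langle\zeta_t,J(x,y)\rangle+O(t^4).$$
Comparison with (\ref{eq:triangle}) shows that
$\langle\zeta_t,J(x,y)\rangle=\frac12t^2\langle A,J(x,y)\rangle+o(t^2)$. The maps
$J(x,y)$ span $\fj_x$, so $\zeta_t=\frac12t^2A+o(t^2)$. If there were a point
$\xi\in\mathbb A\sm F$, we could take $x\in F$ nearest to $\xi$ and
$A=\Phi_x(\xi)$. For small $t$ the point $h_{tv,tAv}(x)\in F$ would be nearer to
$\xi$, a contradiction.
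\end{proof}

\subsection{The group structure}

Transport around a closed polygon $\Gamma$ in $V$ is an isometry of a fibre with
bounded displacement. By Proposition \ref{prop:fibre} it is a translation. So
transport identifies the spaces of translations of all fibres with a single
Euclidean vector space $\z$. This space acts on $X_\om$ by $x\mapsto x+Z$, simply
transitively on each fibre, and
\begin{equation}\label{eq:vert}
(x+Z)\cdot a=x\cdot a+Z,\qquad |x\,(x+Z)|^2=4|Z|.
\end{equation}
Transport around $\Gamma$ is translation by a vector $\tau(\Gamma)\in\z$. By
(\ref{eq:vert}) this vector does not depend on the starting point, and it is
additive in the $1$-cycle $\Gamma$.

\begin{proposition}\label{prop:group}
There is a group $N=V\times\z$ of Heisenberg type and a homeomorphism
$N\cong X_\om$ under which $x\cdot a=x(a,0)$ and $x+Z=x(0,Z)$.
\end{proposition}

\begin{proof}
Let $Z\in\z$ be a unit vector, and let $\Delta$ be the oriented triangle with
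vertices $p$, $p+a$, $p+a+b$. For $x$ over $p$, formula (\ref{eq:triangle}) with
$y=x+Z$ gives
\begin{equation}\label{eq:tau}
\langle\tau(\partial\Delta),Z\rangle=\tfrac12\langle J(x,x+Z)a,b\rangle+o(r^2),
\qquad r=|a|+|b|.
\end{equation}
Hence $\Omega_p(a,b)=\langle J(x,x+Z)a,b\rangle$ depends on $x$ only through $p$.
It is a continuous $2$-form on $V$, and (\ref{eq:tau}) holds locally uniformly in
$p$. Subdividing into small similar triangles, we get
$$\langle\tau(\partial\Delta),Z\rangle=\int_\Delta\Omega$$
for every triangle $\Delta$. So the integral of $\Omega$ over the boundary of any
tetrahedron vanishes.

We now use a classical argument of almost K\"ahler geometry. Let $\dim V=2n$. The
mollifications of $\Omega$ are closed. So $\Omega$ and $\Omega^{n-1}$ are locally
uniform limits of closed forms. At each point, $\Omega$ is the K\"ahler form of an
orthogonal complex structure. Hence $*\Omega=\pm\Omega^{n-1}/(n-1)!$, with a
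constant sign. Therefore $d\Omega=0$ and $d{*\Omega}=0$ in the sense of
distributions. The coefficients of $\Omega$ are thus bounded harmonic functions on
$V$, and so they are constant.

Consequently $J_Z=|Z|\,J(x,x+Z/|Z|)$ is independent of $x$ for every $Z\neq0$. Put
$J_0=0$. We have shown that
$\langle\tau(\partial\Delta),Z\rangle=\frac12\langle J_Za,b\rangle$ for all
$Z\in\z$. So $J_Z$ is linear in $Z$. By Lemma \ref{lem:skew} it is skew, with
$J_Z^2=-|Z|^2$. These data define a group $N$ of Heisenberg type, and
$\tau(\partial\Delta)=\frac12[a,b]$. That is,
$$(x\cdot a)\cdot b=x\cdot(a+b)+\tfrac12[a,b].$$
So the bijection $(a,Z)\mapsto o\cdot a+Z$ has the stated properties. If
$x^{-1}y=(a,Z)$, then $|a|\le|xy|$, $2|Z|^{1/2}\le2|xy|$ and
$|xy|\le|a|+2|Z|^{1/2}$. Hence the bijection is a homeomorphism.
\end{proof}

\section{Recovering the M\"obius structure}\label{sec:metric}

So far we know the metric of $X_\om=N$ only on lines and on fibres. We do not yet
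know that it is left invariant. We show that the squared distance from a point
satisfies the equation (\ref{eq:eikonal0}), and that this determines it.

If $\z=0$, then any two points of $X_\om$ lie on a line, and $\pi$ is an isometry
onto $V$. In the next two subsections we therefore assume $\z\ne0$.

\subsection{Fibres have constant width}

\begin{lemma}\label{lem:thin}
Let $y=z\cdot a$ with $a\ne0$. If $z'$ tends to $z$ within the fibre of $z$, then
$|yz'|\le|yz|+O(|zz'|^4)$.
\end{lemma}

\begin{proof}
Write $z'=z+Z$ and put $b=2J_Za/|a|^2$. Then $b\perp a$, and $[a,b]=2Z$ by
(\ref{eq:bracket}). Hence
$$\bigl(z'\cdot(\tfrac12a+b)\bigr)\cdot(\tfrac12a-b)=z\cdot a+Z-\tfrac12[a,b]=y.$$
This path has length $(|a|^2+4|b|^2)^{1/2}=|a|+O(|Z|^2)$.
\end{proof}

In the complex case, the point $\eta$ in the next proof also plays a central role
in \cite{BS2}.

\begin{proposition}\label{prop:width}
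For distinct $y,z\in X_\om$,
$$|G(z,y)|=\frac{|\pi(y)-\pi(z)|}{|yz|^2}.$$
\end{proposition}

\begin{proof}
By (\ref{eq:sym}) we may assume that $z$ lies in a fibre $F$ with $y\notin F$. We
fix $y$ and let $z$ vary in $F$. The set $C=F\cup\{\om\}$ is compact in $X_y$.
Consider on it the continuous function
$$w(z)=\max_{z'\in C}|zz'|_y.$$

Let $z\in F$. By (\ref{eq:chain}), $C\sm\{z\}$ is a fibre of $X_z$. So some line
of $X_z$ through $y$ meets it in a point $\eta$. This point is nearest to $y$ in
that fibre, because $\pi_z$ is $1$-Lipschitz and is isometric on lines. By
(\ref{eq:inv}),
$$|yz'|_z=\frac1{|yz|^2\,|zz'|_y}\qquad\text{for }z'\in C\sm\{z\}.$$
Hence $w(z)=|z\eta|_y$. Since $G(z,\eta)=0$, we also get
\begin{equation}\label{eq:Gw}
|G(z,y)|=|y\eta|_z=\frac1{|yz|^2\,w(z)}.
\end{equation}

The circle through $z$, $y$ and $\eta$ is a line of $X_\eta$ as well, and $z$ lies
in the fibre $C\sm\{\eta\}$ of $X_\eta$. We give $X_\eta$ the inversion of the
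metric of $X_y$, so that the distance from $y$ to $z'$ is $1/|\eta z'|_y$. Near
$z$ the metrics of $X_\eta$ and $X_\om$ are comparable. So Lemma \ref{lem:thin} in
$X_\eta$, with $z'=z+Z$, gives
$$w(z+Z)\ge|\eta\,(z+Z)|_y\ge w(z)-O(|Z|^2).$$
Along any straight segment in $F$, the lower right derivative of the continuous
function $w$ is therefore nonnegative everywhere. So $w$ is nondecreasing along
every segment, and hence constant on $F$. As $F$ is unbounded, this constant is
$$w(\om)=\max_{z'\in F}\frac1{|yz'|}=\frac1{|\pi(y)-\pi(z)|}.$$
Now use (\ref{eq:Gw}).
\end{proof}

\subsection{The distance formula}

\begin{proposition}\label{prop:dist}
For all $y,z\in X_\om=N$ we have $|yz|=\|y^{-1}z\|$.
\end{proposition}

\begin{proof}
Fix $y$, let $F$ be its fibre, and put $\rho(z)=|\pi(z)-\pi(y)|$. The functions
$|yz|^2$ and $\|y^{-1}z\|^2$ of $z$ are continuous and proper, and they agree on
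$F$ by (\ref{eq:vert}). On $N\sm F$ both have a continuous gradient of norm
$2\rho$, by Proposition \ref{prop:width} and (\ref{eq:eikonal0}). Let $f$ be one
of the two functions and $g$ the other. It suffices to prove $g\le f$.

Let $z\notin F$. Identify $V$ with a subspace of each tangent space of $N$ by left
translation. By Peano's theorem, the continuous vector field
$-\nabla f/|\nabla f|$ has a maximal integral curve $\ga:[0,L)\to N\sm F$ with
$\ga(0)=z$. For this $C^1$ curve,
$$\ga(s+h)=\ga(s)\cdot a(h)+Z(h),\qquad a(h)=h\,(\pi\circ\ga)'(s)+o(h),\quad
Z(h)=o(h^2).$$
By (\ref{eq:vert}), the term $Z(h)$ moves a point by $o(h)$ in both metrics. So
the chain rule holds for $f$ and $g$ along $\ga$, and
$$(f\circ\ga)'=-2\rho\circ\ga,\qquad(g\circ\ga)'\ge-2\rho\circ\ga.$$
Thus $g-f$ is nondecreasing along $\ga$, and $\ga$ stays in the compact set
$\{f\le f(z)\}$. If $L<\infty$, then $\ga$ converges to a point of $F$ by
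maximality. If $L=\infty$, then $\int_0^\infty\rho\circ\ga<\infty$. In both cases
$\ga$ accumulates at a point of $F$, where $g-f=0$. Hence $g(z)\le f(z)$.
\end{proof}

\subsection{Proof of the main results}

It remains to see that the orthogonality of $R$ forces the $J^2$-condition. The
computation is a version of the one in \cite{CDKR1} which relates this condition
to the conformality of the inversion of $N$.

\begin{proof}[Proof of Theorem \ref{main}]
One direction is Proposition \ref{prop:models}. Conversely, let $X$ satisfy (T)
and (P). We have shown that $X_\om$ is a group $N$ of Heisenberg type with the
metric $\|x^{-1}y\|$. By Theorem \ref{thm:CDKR} it is enough to verify the
$J^2$-condition.

Let $e$ be the identity of $N$, let $y=(a,Z)$, and put $K=4J_Z$. Differentiating
$\log\|x^{-1}y\|$ at $x=e$ gives
$$G(e,y)=-\frac{(|a|^2-K)\,a}{\|y\|^4}.$$
Let $|a|=1$, and let $u\in V$ satisfy $u\perp a$ and $[a,u]\perp Z$. Along
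$y\cdot tu=(a+tu,Z+\frac t2[a,u])$ the gauge is stationary at $t=0$. So Theorem
\ref{thm:T}(iii) gives
$$\|y\|^2R(e,y)\,u=-(1-K)u+2J_{[a,u]}a.$$
We apply this to $u_1=J_{Z'}a$, where $Z'\perp Z$, and to any $u_2$ orthogonal to
$\R a\oplus J_\z a$. Here $[a,u_1]=Z'$ and $[a,u_2]=0$. Hence
$$\|y\|^2R(e,y)\,u_1=(1+K)u_1,\qquad\|y\|^2R(e,y)\,u_2=-(1-K)u_2.$$
The map $R(e,y)$ is orthogonal, $u_1\perp u_2$, and $K^2$ is a scalar. So
$$0=\langle(1+K)u_1,(1-K)u_2\rangle=\langle(1+K)^2u_1,u_2\rangle
=2\langle Ku_1,u_2\rangle.$$
Thus $J_ZJ_{Z'}a\in\R a\oplus J_\z a$. Moreover
$\langle J_ZJ_{Z'}a,a\rangle=-\langle Z',Z\rangle=0$. Hence
$J_ZJ_{Z'}a\in J_\z a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The boundary $\partial_\infty Y$ is a compact Ptolemy space \cite{FS1}, and the
boundary of the hyperbolic plane is a circle in it. By Theorem \ref{main} there
is a M\"obius bijection $\partial_\infty S\to\partial_\infty Y$, where $S$ is a
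rank one symmetric space with maximal curvature $-1$. Bourdon \cite{B} proved that
every M\"obius embedding of $\partial_\infty S$ into the boundary of a $\CAT(-1)$
space extends to an isometric embedding of $S$. Its image contains every
complete geodesic of $Y$, since such a geodesic is determined by its endpoints.
By geodesic completeness the image is all of $Y$.
\end{proof}

\subsection{Examples}

We close with three examples concerning the hypotheses of Theorem \ref{main}.

\begin{example}\label{ex}
(i) Add a remote point to the hyperbolic plane, with its own distance function.
The result is a compact Ptolemy space homeomorphic to $S^2$, cf.\ \cite{BS1}. Any
two of its points lie on a circle, namely on a geodesic together with the remote
point. But no two distinct geodesics are parallel. So (T) fails, and the space is
not a rank one boundary.

(ii) If $(X,d)$ is a compact Ptolemy space, then so is $(X,d^{1/2})$. The latter
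contains no circle, so it satisfies (T) and (P) trivially. Thus the existence of
one circle has to be assumed.

(iii) A Hilbert space of infinite dimension, together with a remote point,
satisfies (T) and (P). Thus compactness cannot be omitted.
\end{example}

\end{document}
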